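# The upper tail of the giant in scale-free random graphs: thresholds, windows and moderate deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorritsma and Zwart found the asymptotic probability that the largest component of a scale-free inhomogeneous random graph has more than $rn$ vertices, except at an infinite sequence of thresholds $r=\rho_h$. There their bounds differ by a power of $n$. We find exact asymptotics at every threshold and at every level $\rho_hn+o(n)$, with no restriction on the kernel exponent. The threshold asymptotics contain the factor $1-1/\min(\alpha,2)$ and, for negative kernel exponents, a logarithmic correction. We also obtain stable fluctuations and sharp moderate deviations of the giant, and logarithmic asymptotics of the remaining tail up to connectivity.

## 1. Introduction

### 1.1 The model

Let $W_1,\dots,W_n$ be iid with law $\mu$ and essential infimum $w_0>0$. Assume that $\bar F(x)=\mathbb P(W>x)$ is regularly varying with index $-\alpha$, where $\alpha>1$. Fix $\sigma\in\mathbb R$ and $q\in(0,1]$, and put
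$$k(x,w)=q(x\vee w)(x\wedge w)^\sigma,\qquad Kf(w)=\int k(x,w)f(x)\,\mu(dx).$$
Given the weights, join each pair $u,v$ independently with probability $q\wedge (k(W_u,W_v)/n)$. Let $L_n$ be the size of the largest component.

Let $T$ be the branching process in which the children of a particle of weight $w$ form a Poisson process with intensity $k(x,w)\mu(dx)$. A vector $\mathbf y\in(0,\infty]^j$ represents $j$ *hubs* of weights $ny_1,\dots,ny_j$. Define
$$z_{\mathbf y}(w)=\prod_{i\le j}\big(1-q(y_iw^\sigma\wedge1)\big),\qquad s_{\mathbf y}(w)=\mathbb E_w\Big[\mathbf 1_{\{|T|<\infty\}}\prod_{v\in T}z_{\mathbf y}(W_v)\Big],$$
where $w$ is the weight of the root. Put $p_{\mathbf y}=1-s_{\mathbf y}$ and $\rho(\mathbf y)=\int p_{\mathbf y}\,d\mu$. The function $\rho$ is nondecreasing, and it extends continuously to $[0,\infty]^j$ by dominated convergence.

Write $a^{[j]}$ for the vector with $j$ entries equal to $a$. For $\mathbf y=\infty^{[h]}$ write $s_h,p_h,\rho_h$. Thus
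$$\rho_h=1-\mathbb E\big[(1-q)^{h|T|};\,|T|<\infty\big],$$
and $\theta=\rho_0$ is the survival probability. For $h\ge1$ and $r\in(\rho_{h-1},\rho_h]$ with $r<1$, let
$$C(r)=\frac{\alpha^h}{h!}\int_{(0,\infty)^h}\mathbf 1\{\rho(\mathbf y)\ge r\}\prod_iy_i^{-\alpha-1}\,d\mathbf y .$$

### 1.2 Previous results

The best upper-tail result I know is due to Jorritsma and Zwart [9, Theorem 2.1; I compare with the arXiv version]. They assume $\sigma<2\alpha-1$. For $\rho_{h-1}<r<\rho_h$ they prove
$$\mathbb P(L_n>rn)\sim C(r)(n\bar F(n))^h.$$
At the thresholds, where $q<1$ and $h\ge1$, they obtain
$$c\,(n\bar F(n))^{h+1}\le\mathbb P(L_n>\rho_hn)\le(C(\rho_h)+o(1))(n\bar F(n))^h \tag{1}$$
and leave the correct order open. The analogous integer cases are also excluded from the sharp results for truncated sums [10], edge counts [16] and spatial graphs [8].

Gaussian fluctuations of the giant are known for finitely many types (Neal [13]). They are also known for rank-one kernels with finite second moment (Clancy [4]), and for classes of bounded kernels of infinite rank (Ma and Sun [11]). For infinite variance, Nogawa and Hasegawa [14] give numerical and heuristic evidence of non-Gaussian limits in related models.

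### 1.3 New results

Suppose $0<\rho_h<1$. This means that either $h\ge1$ and $q<1$, or $h=0$ and $\theta>0$. Define
$$g_h=1+Ks_h+K(s_hKs_h)+\cdots,\qquad c_h=q\int w^\sigma s_hg_h\,d\mu .$$
Both are finite by Lemma 4. For $\sigma<0$ also put $\lambda_h=q\int w^\sigma p_h\,d\mu$. With independent uniform variables $U_v$ on $(0,1)$, set
$$X_v=g_h(W_v)\mathbf 1\{U_v\le p_h(W_v)\},\qquad S_n=\sum_{v\le n}(X_v-\mathbb EX_v),\qquad \nu=\max(1/\alpha,1/2).$$

**Theorem 1.** Let $\alpha>1$, $\sigma\in\mathbb R$ and $q\in(0,1]$. Suppose $m_n/n\to r\in(0,1)$ with $r\ge\theta$.

(a) If $\rho_{h-1}<r<\rho_h$, then $\mathbb P(L_n>m_n)\sim C(r)(n\bar F(n))^h$.

(b) If $r=\rho_h$ for some $h\ge0$, put $x_n=m_n-n\rho_h$ and $u_n=|x_n|\vee n^\nu$. Then
$$\boxed{\ \mathbb P(L_n>m_n)\sim\frac{\big(n\bar F(ny_n)\big)^h}{h!}\,\mathbb P(S_n>x_n)\ }$$
where
$$y_n=\begin{cases}w_0^{-\sigma},&\sigma\ge0,\\[2pt] \big(\lambda_h^{-1}\log(n/u_n)\big)^{|\sigma|},&\sigma<0.\end{cases}$$

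Part (b) is the main result. Part (a) is new only for $\sigma\ge2\alpha-1$.

Choose $a_n=n^{\nu+o(1)}$ with $S_n/a_n\Rightarrow Z$. Here $Z$ is standard normal if $\alpha\ge2$, and centred, spectrally positive and $\alpha$-stable if $\alpha<2$. Let $y_n^*=w_0^{-\sigma}$ for $\sigma\ge0$, and $y_n^*=((1-\nu)\lambda_h^{-1}\log n)^{|\sigma|}$ for $\sigma<0$.

**Corollary 2.** If $0<\rho_h<1$, then for every $t\in\mathbb R$,
$$\mathbb P(L_n>\rho_hn+ta_n)\sim\mathbb P(Z>t)\,\frac{(n\bar F(ny_n^*))^h}{h!}.$$
In particular, $(L_n-\theta n)/a_n\Rightarrow Z$ when $\theta>0$. For $q<1$ and $h\ge1$,
$$\mathbb P(L_n>\rho_hn)\sim\Big(1-\frac1{\min(\alpha,2)}\Big)\frac{(n\bar F(ny_n^*))^h}{h!}. \tag{2}$$

Formula (2) closes the gap in (1). For $\sigma\ge0$ the upper bound in (1) has the right order, but the true constant is $(1-\nu)C(\rho_h)$. For $\sigma<0$ and Pareto weights, the true order is $n^{-(\alpha-1)h}(\log n)^{-\alpha|\sigma|h}$.

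Beyond the window of Corollary 2, the factor $\mathbb P(S_n>x_n)$ is given by the classical formulas in Section 4. So Theorem 1(b) describes the whole transition from $h$ to $h+1$ hubs.

At the far end of the tail the number of hubs diverges.

**Theorem 3.** Let $q<1$, $m_n\le n-1$ and $m_n/n\to1$. Then
$$\log\mathbb P(L_n>m_n)\sim-\frac{\alpha-1}{|\log(1-q)|}\,\log n\,\log\frac n{n-m_n}.$$
In particular, $\log \mathbb P(\text{the graph is connected})\sim-(\alpha-1)(\log n)^2/|\log(1-q)|$.

We do not treat sublinear levels when $\theta=0$, or levels $n-o(n)$ when $q=1$.

**Method and credit.** The hub mechanism is from [9]. We use Sellke's threshold construction [15]. Its use for final-size limit theorems goes back to Scalia-Tomba, and to Ball and Clancy [1] for several types. Seeding the exploration and inverting the linearised branching equation also appear in [11].

The new tool is Proposition 7. It approximates the largest component by an iid sum, with a power saving in the error. The failure probability is superpolynomially small, and the estimate is uniform in the hub weights.

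**Notation.** Constants $c,C>0$ may change from line to line. We write $O^*(a)$ for $O(a\log^Cn)$. We use Potter's bounds for $\bar F$ freely.

## 2. The limiting equation

Put $\chi=1+|\sigma|$. For $x,w\ge w_0$,
$$k(x,w)\le Cxw^\chi,\qquad\text{and}\qquad k(x,w)\ge c_Rw\ \text{ if }x\le R. \tag{3}$$
Conditioning on the first generation gives $s_{\mathbf y}=z_{\mathbf y}e^{-Kp_{\mathbf y}}$.

Fix $\eta>0$. Call $\mathbf y$ *admissible* if $\theta>0$ or $\max_iy_i\ge\eta$. Constants in this section may depend on $\eta$, but not on the admissible vector. We drop the subscript $\mathbf y$ when it is clear.

Admissibility gives $\rho(\mathbf y)\ge c$, since $p\ge p_0$ and $p\ge1-z$. Applying (3) with $\bar F(R)\le c/2$ yields
$$Kp(w)\ge cw,\qquad s(w)\le e^{-cw},\qquad p(w)\ge c. \tag{4}$$

Let $\psi_w(t)=1-z(w)e^{-tKp(w)}$, so that $\psi_w(1)=p(w)$. We claim
$$\psi_w(t)\ge tp(w)+ct(1-t)\quad(0\le t\le1),\qquad \psi_w(t)\le tp(w)-c(t-1)\quad(t\ge1). \tag{5}$$
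Indeed,
$$\psi_w(t)-tp(w)=(1-z(w))(1-t)+z(w)\,t\int_0^{Kp(w)}(e^{-tu}-e^{-u})\,du .$$
The first inequality follows from (4) and $e^{-tu}-e^{-u}\ge(1-t)ue^{-u}$. The second follows from the first by concavity in $t$.

**Lemma 4.** If $0<\rho_h<1$, then $g_h=1+K(s_hg_h)$ and $g_h(w)\le Cw$. Moreover $g_h(w)/w\to c_h\in(0,\infty)$ as $w\to\infty$. If $\sigma<0$, then $Kp_h(w)/w\to\lambda_h$.

*Proof.* Drop the subscript $h$. Since $a=Kp\ge c$, there is $\vartheta<1$ with
$$sKp\le ae^{-a}\le\vartheta(1-e^{-a})\le\vartheta p.$$
Also $s\le Cp$. Hence $G=\sum_{m\ge0}(sK)^ms$ is bounded, and $g=1+KG$, $G=sg$.

By (3), $g\le Cw^\chi$, so $G\le Cw^\chi e^{-cw}$. By symmetry, $k(x,w)/w\le Cx^\chi$, and this ratio tends to $qx^\sigma$ as $w\to\infty$. This bound and dominated convergence give the claims about $g$. For $\sigma<0$ we have $k(x,w)/w\le Cx$, which gives the last claim. ∎

**Lemma 5 (stability).** Let $(z,p)$ and $(z',p')$ belong to two admissible vectors, and put $d=\sup_w|z-z'|e^{-Kp}$. Then $\|p-p'\|_\infty\le Cd$.

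*Proof.* Suppose $t=\sup p'/p>1$. By (5),
$$p'\le1-z'e^{-tKp}\le tp-c(t-1)+d.$$
Since $\inf(tp-p')=0$, we get $t-1\le Cd$.

Next suppose $t=\inf p'/p<1$. By (4), $t\ge c$. As $|z-z'|e^{-tKp}\le d^t$, (5) gives
$$p'\ge tp+ct(1-t)-d^t.$$
Thus $1-t\le Cd^t\le Cd^c$. It follows that $d^t=d\,e^{(1-t)\log(1/d)}\le Cd$, so $1-t\le Cd$. ∎

For $\mathbf y\in(0,\infty]^h$ define
$$d(\mathbf y)=\sup_w\big(z_{\mathbf y}(w)-(1-q)^h\big)e^{-Kp_h(w)},$$
with $d=0$ when $h=0$.

**Lemma 6.** Let $0<\rho_h<1$ and let $\mathbf y\in(0,\infty]^h$ be admissible. Let $\mathbf y'$ be any vector with $Y=\sum_i y_i'<\infty$.

1. $\rho(\mathbf y,\mathbf y')\le\rho(\mathbf y)+CY$.
2. $\rho(\mathbf y,\mathbf y')=\rho_h+c_hY+O(Y^2+d(\mathbf y))$.
3. Let $\sigma<0$, $h\ge1$ and $\omega=(\min_iy_i)^{1/|\sigma|}$. As $\omega\to\infty$,
$$d(\mathbf y)\le e^{-(\lambda_h+o(1))\omega},\qquad \rho_h-\rho(\mathbf y)\ge e^{-(\lambda_h+o(1))\omega}.$$

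*Proof.* Part 1 follows from Lemma 5, (4) and $1-z_{\mathbf y'}\le Yw^\sigma$.

For part 2, Lemma 5 lets us replace $\mathbf y$ by $\infty^{[h]}$ at a cost $O(d(\mathbf y))$. Put $\pi=p_{(\infty^{[h]},\mathbf y')}-p_h$. Then $0\le\pi\le CY$, again by Lemma 5, and
$$\pi=s_h\big(1-z_{\mathbf y'}e^{-K\pi}\big)=s_h\big(K\pi+qYw^\sigma+O(Y^2w^{2\chi})\big).$$
Integrate against $g_h\,d\mu$. By the symmetry of $k$, $\int g_hs_hK\pi\,d\mu=\int(g_h-1)\pi\,d\mu$. Hence $\int\pi\,d\mu=c_hY+O(Y^2)$.

For part 3, note that $z_{\mathbf y}(w)=(1-q)^h$ for $w\le\omega$. So Lemma 4 gives the bound on $d$. Since $p_{\mathbf y}\le p_h$,
$$\rho_h-\rho(\mathbf y)\ge\int\big(z_{\mathbf y}-(1-q)^h\big)e^{-Kp_h}\,d\mu. \tag{6}$$
On $((1+\delta)\omega,(1+2\delta)\omega]$ the bracket is at least $c_\delta>0$. This interval has $\mu$-measure $\omega^{-\alpha+o(1)}$. Apply Lemma 4 and let $\delta\downarrow0$. ∎

## 3. The giant with prescribed hubs

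Fix $J\in\mathbb N$ and $\gamma,\eta>0$, and let $n^{\nu+\gamma}\le b\le n^{1-\gamma}$. Consider a graph with the edge probabilities of Section 1.1 and two kinds of vertices:

- *ordinary* vertices $1,\dots,N$ with iid weights of law $\mu$, where $|N-n|\le J$;
- at most $J$ hubs with fixed weights $ny_i\in(b,\infty]$, where $\mathbf y$ is admissible.

An edge at a vertex of infinite weight has probability $q$. Let $L$ be the largest component size and $M=\max_{v\le N}W_v$.

We say that a statement holds *with overwhelming probability* (w.o.p.) if, for every $B$, the probability that it fails and $M\le b$ is $O(n^{-B})$. All bounds are uniform in $b$, $N$ and $\mathbf y$.

**Proposition 7.**

(i) W.o.p., $L=n\rho(\mathbf y)+O^*(b)$.

(ii) Suppose there are exactly $h$ hubs, $0<\rho_h<1$ and $d(\mathbf y)\le b/n$. Then there is a coupling under which, w.o.p.,
$$L=n\rho_h+S_N+O^*\big(b^{4/5}+b^2/n+n\,d(\mathbf y)\big).$$

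The proof occupies the rest of this section.

### Step 1. Sellke's construction

Let $\beta(x,w)=-\log\big(1-q\wedge (k(x,w)/n)\big)\in(0,\infty]$ and $\phi_A(w)=\sum_{u\in A}\beta(W_u,w)$. Give each vertex an independent uniform variable $U_v$, and put $Q_v=-\log(1-U_v)$.

Call a vertex set $A$ *closed* if $Q_v>\phi_A(W_v)$ for all $v\notin A$. Intersections of closed sets are closed. So each set $\Sigma$ has a smallest closed superset $\mathrm{cl}(\Sigma)$. By minimality, for $A=\mathrm{cl}(\Sigma)$ and $v\notin\Sigma$,
$$v\in A\iff U_v\le1-e^{-\phi_A(W_v)}. \tag{7}$$

Let $\Sigma_0\subset\Sigma_1\subset\cdots$ be deterministic. Given the weights, the sets $\mathrm{cl}(\Sigma_i)$ have the same joint law as the unions of the components meeting $\Sigma_i$.

To see this, declare $\Sigma_0$ reached and process the reached vertices one at a time. Declare $v$ reached once $Q_v\le\phi_P(W_v)$, where $P$ is the processed set. By memorylessness, processing $u$ reaches each unreached $v$ independently with probability $1-e^{-\beta(W_u,W_v)}$. This is the law of the usual graph exploration. When the process stops, add the next $\Sigma_i$ and continue.

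We may therefore couple the graph with $(U_v)$ so that the two sequences of sets coincide.

### Step 2. Concentration

Choose $\alpha'\in(1,\min(\alpha,2))$ with $\alpha'(\nu+\gamma)\ge1$. Then $n\le b^{\alpha'}$ and $\mathbb EW^{\alpha'}<\infty$. Therefore
$$n\mathbb E[W^2;W\le b]\le Cb^2,\qquad n\mathbb E[W;W>b]\le Cb.$$
By Bernstein's inequality, each fixed $f$ with $|f(w,u)|\le w$ satisfies, w.o.p.,
$$\sum_{v\le N}f(W_v,U_v)=n\mathbb Ef(W,U)+O(b\log^2n). \tag{8}$$
In particular, w.o.p. $\sum_{v\le N}W_v\le Cn$. Taking $f=w^2\mathbf 1_{\{w\le b\}}/b$ gives $\sum_{v\le N}W_v^2=O^*(b^2)$. Also, w.o.p. $\max_vQ_v\le\log^2n$.

Put $\ell=\lceil\log^3n\rceil$, and call weights in $[w_0,\ell]$ *light*. For $A\subset[N]$ let $\Phi_A(w)=n^{-1}\sum_{u\in A}k(W_u,w)$. Expanding the logarithm gives, for all $A\subset[N]$ and light $w$,
$$\phi_A(w)=\Phi_A(w)+O^*(b^2/n^2). \tag{9}$$

Let $p=p_{\mathbf y}$ and $D_t=\{v\le N:U_v\le tp(W_v)\}$. From now on $t$ ranges over the grid $[0,2]\cap n^{-1}\mathbb Z$. W.o.p., for all such $t$ and all light $w$,
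$$|D_t|=n\int(tp\wedge1)\,d\mu+O^*(b),\qquad\Phi_{D_t}(w)=K(tp\wedge1)(w)+O^*(b/n). \tag{10}$$
For $w$ in a grid of mesh $1/n$, this follows from (3), (8) and a union bound. It extends to all light $w$ because $\Phi_{D_t}$ and $K(tp\wedge1)$ are $O^*(1)$-Lipschitz there.

Hence there is a deterministic $\varepsilon=O^*(b/n)$, with $\varepsilon\ge1/n$, such that w.o.p., on light weights,
$$|\phi_{D_t}-K(tp\wedge1)|+\phi_{[\ell]}\le\varepsilon. \tag{11}$$
Here $[\ell]=\{1,\dots,\ell\}$ is a set of ordinary vertices.

### Step 3. Large closed sets have linear size

If $\theta>0$, call a closed set *large* if it has at least $\ell$ vertices. If $\theta=0$, label the hubs so that $y_1\ge\eta$, and call a closed set *large* if it contains the first hub.

We claim that there are constants $c,R$ such that, w.o.p., every large closed set contains $cn$ ordinary vertices of weight at most $R$.

If $\theta=0$, a large closed set contains every $v$ with $W_v\le2w_0$ and $U_v\le c$. The claim follows from Chernoff's bound.

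Now let $\theta>0$. Since $p_0=1-e^{-Kp_0}$ and $Kp_0\ge c$, we have $Kp_0\ge(1+4\xi)p_0$ for some $\xi>0$. Put $f=p_0\mathbf 1_{[w_0,R]}$. For $R$ large enough,
$$Kf\ge(1+3\xi)f.$$
Indeed, $Kf(w)\ge cw$ uniformly in $R\ge2w_0$, which settles large $w$. On bounded intervals, $Kf\to Kp_0$ uniformly as $R\to\infty$.

Let $H_t=\{v\le N:U_v\le tf(W_v)\}$. For $w\le R$ and $t\le1$, the variable $n\Phi_{H_t}(w)$ is a sum of bounded nonnegative iid terms, with mean $NtKf(w)$. By Chernoff's bound, w.o.p.,
$$\phi_{H_t}(w)\ge(1+2\xi)tf(w)\qquad\text{for all }w\le R\text{ and }n^{-1}\log^2n\le t\le1 .$$
A finite grid of values of $w$ suffices here, because $\log k(x,\cdot)$ is Lipschitz uniformly in $x$.

Choose $t_0\in(0,1)$ with $1-e^{-(1+2\xi)x}\ge(1+\xi)x$ on $[0,t_0]$. For $n^{-1}\log^2n\le t\le t_0$, a closed set containing $H_t$ then contains $H_{t+1/n}$. If $A$ is closed and $|A|\ge\ell$, then $\phi_A\ge c\ell/n$ on $[w_0,R]$ by (3). So $A\supset H_t$ for $t=\lceil\log^2n\rceil/n$. By induction $A\supset H_{t_0/2}$, which w.o.p. has at least $cn$ vertices. This proves the claim.

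By the claim and (3), a large closed set $A$ satisfies $\phi_A(w)\ge c(w\wedge n)$ for all $w$. Since $\max_v Q_v\le\log^2n$, it contains every vertex of weight above $\ell$, including all hubs. It also contains $D_t$ for all $t\le t_1$, where $t_1>0$ is a constant.

### Step 4. Proof of (i)

Let $\Sigma_i=[i]$ for $0\le i\le\ell$, with the first hub added if $\theta=0$. Let $A_i=\mathrm{cl}(\Sigma_i)$, and let $i_0$ be the first index for which $A_i$ is large. It exists because $A_\ell$ is large.

Take $\delta\in n^{-1}\mathbb Z$ with $C_1\varepsilon\le\delta\le2C_1\varepsilon$, where $C_1$ is a large constant. We show that w.o.p., for $i_0\le i\le\ell$,
$$D_{1-\delta}\subset A_i\cap[N]\subset D_{1+\delta}\cup[\ell]. \tag{12}$$

Suppose a large closed set $A$ contains $D_t$, where $t_1/2\le t\le1-\delta$. It contains the hubs, so (5) and (11) give, for light $w$,
$$1-e^{-\phi_A(w)}\ge\psi_w(t)-\varepsilon\ge(t+1/n)p(w).$$
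It also contains all non-light vertices. Hence it contains $D_{t+1/n}$, and induction gives the first inclusion.

For the second, let $A^+$ consist of $D_{1+\delta}$, $[\ell]$ and the hubs. By (4), $(1+\delta)p(w)\ge1$ for $w>\ell$, so $A^+$ contains all non-light vertices. For light $w$,
$$1-e^{-\phi_{A^+}(w)}\le\psi_w(1+\delta)+\varepsilon\le(1+\delta)p(w).$$
So $A^+$ is closed, which proves (12).

By (10) and (12), $|A_i|=n\rho(\mathbf y)+O^*(b)$ for $i_0\le i\le\ell$. With $A_{-1}=\emptyset$, the set $A_{i_0}\setminus A_{i_0-1}$ is a single component, and $|A_{i_0-1}|<\ell$. In particular $L\ge cn$.

By exchangeability, the probability that some component with at least $cn$ ordinary vertices misses $[\ell]$ is $O(e^{-c'\ell})$. Thus, w.o.p.,
$$|A_{i_0}|-\ell\le L\le|A_\ell|. \tag{13}$$
This proves (i).

### Step 5. Proof of (ii)

In this step $p,s,g$ denote $p_h,s_h,g_h$. Put $\mathcal E=b^{4/5}+b^2/n+nd(\mathbf y)$. Let $A=A_i\cap[N]$, where $i_0\le i\le\ell$, and let $\Delta=\Phi_A-Kp$.

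By (10), (12) and Lemma 5, $\Delta=O^*(b/n)$ on light weights. With (9), this gives, for light $w$,
$$1-e^{-\phi_{A_i}(w)}=1-z_{\mathbf y}(w)e^{-\phi_A(w)}=p(w)+s(w)\Delta(w)+O^*(\mathcal E/n). \tag{14}$$

The function $\Delta$ depends on all the $(W_v,U_v)$, so we approximate it from a deterministic net. On $[w_0,\ell]$ the function $k(x,\cdot)$ is continuous and piecewise smooth. Its supremum is $O^*(x)$, and so are the supremum and total variation of its derivative. Since $\sum_{v\le N} W_v\le Cn$, it follows that $\Phi_A$ is a difference of two convex functions whose sup norms and Lipschitz constants are $O^*(1)$.

Bronshtein's theorem [3; 17, Corollary 2.7.10] states that the convex functions on $[0,1]$ with sup norm and Lipschitz constant at most $1$ have a sup-norm $\tau$-net of size $\exp(O(\tau^{-1/2}))$. Take $\tau=b^{4/5}/n$. Since $n\le b^2$, we have $\tau^{-1/2}\le b^{3/5}$. After rescaling, we get a deterministic family $\mathcal N$ of functions on $[w_0,\ell]$ such that:

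- $\log|\mathcal N|=O^*(b^{3/5})$;
- every member has sup norm $O^*(b/n)$;
- w.o.p. each of the functions $\Delta$ is within $\tau$ of a member.

Let $\tau'=O^*(\mathcal E/n)$ be deterministic and exceed $\tau$ plus the error in (14). For $\tilde\Delta\in\mathcal N$ consider the two sums
$$\sum_{v\le N,\ W_v\le\ell}g(W_v)\Big(\mathbf 1\{U_v\le(p+s\tilde\Delta)(W_v)\pm\tau'\}-\mathbf 1\{U_v\le p(W_v)\}\Big).$$
Each is a sum of $N$ iid terms of size $O^*(1)$, with total variance $O^*(b)$. For large $n$ we have $0\le p+s\tilde\Delta\le1$, so its mean is
$$n\int_{[w_0,\ell]}gs\tilde\Delta\,d\mu+O^*(\mathcal E).$$
By Bernstein's inequality and a union bound over $\mathcal N$, w.o.p. all these sums differ from their means by
$$O^*\big((b\cdot b^{3/5})^{1/2}+b^{3/5}\big)=O^*(b^{4/5}).$$

Take $\tilde\Delta$ within $\tau$ of $\Delta$. By (7) and (14), the two sums enclose $\sum_{v\in A}g(W_v)-\sum_{v\le N}X_v$ up to $O^*(1)$. Here the light vertices in $[\ell]$ account for the error $O^*(1)$. Non-light vertices contribute nothing: they lie in $A$, and they satisfy $U_v\le p(W_v)$ by (4) and $Q_v\le\log^2n$.

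Finally, $|\Delta(w)|\le Cw^\chi$ for all $w$, so $n\int_{w>\ell}gs|\Delta|\,d\mu=o(1)$. We conclude that
$$\sum_{v\in A}g(W_v)-\sum_{v\le N}X_v=n\int gs\Delta\,d\mu+O^*(\mathcal E). \tag{15}$$

By the symmetry of $k$ and the identity $K(sg)=g-1$,
$$n\int gs\Delta\,d\mu=\sum_{v\in A}(g(W_v)-1)-n\int(g-1)p\,d\mu .$$
Substitute this into (15). The sums $\sum_{v\in A}g(W_v)$ cancel, leaving
$$|A|=n\rho_h+\sum_{v\le N}X_v-n\mathbb EX_1+O^*(\mathcal E).$$
Together with (13), this proves (ii). ∎

## 4. The iid sum

By Lemma 4 and (4), $\mathbb P(X_1>x)\sim c_h^\alpha\bar F(x)$. Since $X_1\ge0$, the classical limit theorems give $S_n/a_n\Rightarrow Z$ as stated in Section 1.3. We use three more classical facts.

- If $\alpha<2$ and $x_n/a_n\to\infty$, then $\mathbb P(S_n>x_n)\sim c_h^\alpha n\bar F(x_n)$ [5, 7].
- If $\alpha>2$ and $x_n\ge\sqrt n$, then
$$\mathbb P(S_n>x_n)\sim\Psi\big(x_n/\sqrt{n\operatorname{Var}X_1}\big)+c_h^\alpha n\bar F(x_n),$$
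where $\Psi$ is the standard normal tail [12, Theorem 1.9].
- The Kolmogorov–Rogozin inequality [6] gives $\sup_x\mathbb P(x\le S_n\le x+t)\le C(1+t)/\sqrt n$.

Explicit formulas for $\alpha=2$ are in [2]; the proofs below do not need them.

**Lemma 8.** Fix $\delta>0$.

(i) If $n^{\nu+\delta}\le x_n=O(n)$, then $\mathbb P(S_n>x_n)\sim c_h^\alpha n\bar F(x_n)$ and $\mathbb P(S_n>-x_n)\to1$.

(ii) Let $x_n=o(n)$, $u_n=|x_n|\vee n^\nu$, $x_n'=x_n+O(u_nn^{-\delta})$ and $N=n+O(1)$. Then $\mathbb P(S_N>x_n')\sim\mathbb P(S_n>x_n)$.

*Proof.* We may assume $\delta<\min(1/4,1-\nu)$.

(i) Put $b=n^{\nu+\delta/2}$. As in (8), $S_n=\sum_v X_v\mathbf 1_{\{X_v>b\}}+O^*(b)$ except with superpolynomially small probability. Take a large constant $J$ and any $\epsilon>0$. Except with probability $o(n\bar F(x_n))$, this sum has at most $J$ nonzero terms, and at most one of them exceeds $\epsilon x_n$. Then $S_n=\max_v X_v+O(J\epsilon x_n)$. Letting $\epsilon\downarrow0$ gives the first assertion. The second holds because $x_n/a_n\to\infty$.

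(ii) Pass to a subsequence along which $x_n/a_n$ converges in $[-\infty,\infty]$. Note that $x_n'-x_n=o(a_n+|x_n|)$. If the limit is not $+\infty$, use $S_n/a_n\Rightarrow Z$, whose tail function is continuous and positive. Suppose now that it is $+\infty$.

For $\alpha<2$, use the first fact above.

For $\alpha>2$, use the second. If $x_n\le\sqrt n\log n$, the perturbation changes both terms by factors $1+o(1)$. Otherwise the Gaussian term is negligible.

For $\alpha=2$, put $\delta'=\delta/5$. If $x_n\ge n^{1/2+\delta'}$, use (i). Otherwise (i) gives $\mathbb P(S_n>x_n)\ge n^{-3\delta'}$ for large $n$. The two probabilities differ by at most
$$\mathbb P(|S_n-S_N|>n^{1/4})+\mathbb P\big(|S_n-x_n|\le n^{1/4}+Cn^{1/2+\delta'-\delta}\big)=O(n^{-4\delta'}),$$
by Markov's inequality and the third fact. ∎

## 5. Proof of Theorem 1

### 5.1 At least $h$ hubs are needed

Put $B=(h+2)\alpha$ and $b_0=n^{(1+\nu)/2}$. Since $n\bar F(b_0)\le n^{-c}$, there is $J$ such that more than $J$ of the iid weights exceed $b_0$ only with probability $O(n^{-B})$.

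We may condition on which vertices exceed $b_0$ and on their weights, and treat them as hubs in Proposition 7(i). The other weights are then iid and conditioned on $\{M\le b_0\}$. This event has probability tending to one, so the failure bounds of the proposition remain valid.

Let $h\ge1$. Since $r>\rho_{h-1}$, we can choose $\eta\in(0,w_0^{-\sigma})$ with
$$\rho(\infty^{[h-1]},\eta^{[J+1]})<r.$$
Suppose that fewer than $h$ weights exceed $\eta n$ and at most $J$ exceed $b_0$. Add one extra vertex of weight $\eta n$. This makes the hub vector admissible and cannot decrease the largest component. Proposition 7(i) then gives
$$\mathbb P(L_n>m_n,\ \text{fewer than $h$ weights exceed }\eta n)=O(n^{-B}). \tag{16}$$

### 5.2 Part (a)

The probability that $h$ weights exceed $\eta n$ and a further one exceeds $b_0$ is $o((n\bar F(n))^h)$. By (16) and Proposition 7(i), up to an error of this size, $\mathbb P(L_n>m_n)$ lies between the two quantities
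$$\binom nh\mathbb P\Big(\min_{i\le h}W_i>\eta n,\ \rho(W_1/n,\dots,W_h/n)>r\pm o(1)\Big).$$
Given $W>\eta n$, the ratio $W/n$ converges weakly to the law with tail $(y/\eta)^{-\alpha}$. Also $\{\rho\ge r\}\subset(\eta,\infty]^h$. So it suffices to show that $\{\rho=r\}$ is Lebesgue null.

Let $y_*=w_0^{-\sigma}$ if $\sigma\ge0$, and $y_*=\infty$ otherwise. If $\rho(\mathbf y)=r<\rho_h$, then some $y_i<y_*$. The contribution of $\{|T|=1\}$ shows that $\rho$ is strictly increasing in $y_i$ on $(0,y_*)$. Here we use that $h=1$ if $q=1$. By Fubini's theorem the level set is null.

Finally, $C(r)>0$ because $\rho(\mathbf y)\to\rho_h$ as $\min_i y_i\to\infty$. ∎

### 5.3 Part (b)

Write $u=u_n$, $\Lambda=n/u\to\infty$ and $P_n=\mathbb P(S_n>x_n)$. For fixed $a\in(0,1]$, Lemma 8(i) gives
$$P_n\ge\mathbb P(S_n>u\Lambda^{a/2})\ge cn\bar F(u\Lambda^{a/2}).$$
Since $\alpha>1$, Potter's bounds yield
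$$n\bar F(u\Lambda^a)\le C\Lambda^{-a/2}P_n. \tag{17}$$
In particular,
$$n\bar F(n)=o(P_n),\qquad n^{-B}=o\big(\Lambda^{-1}P_n(n\bar F(n))^h\big). \tag{18}$$

For $\mathbf y\in(\eta,\infty]^h$, let $\Pi_n(\mathbf y)$ be the probability that $L>m_n$ in the graph with hubs $n\mathbf y$ and $N=n-h$ ordinary vertices.

Fix $\epsilon\in(0,1)$. Call $\mathbf y$ *strong* if $\min_i y_i>(1+\epsilon)y_n$, and *weak* if $\min_i y_i\le(1-\epsilon)y_n$. For $h=0$ the empty vector is strong. There is $\zeta\in(0,1)$ such that, for large $n$,
$$d(\mathbf y)\le\Lambda^{-1-\zeta}\ \text{ for strong }\mathbf y,\qquad\rho_h-\rho(\mathbf y)\ge\Lambda^{-1+\zeta}\ \text{ for weak }\mathbf y. \tag{19}$$
For $\sigma<0$ this follows from Lemma 6(3), monotonicity and the definition of $y_n$. For $\sigma\ge0$, strong vectors have $d=0$, and weak vectors have $\rho_h-\rho(\mathbf y)\ge c_\epsilon$ by (6).

We prove the following estimates, uniformly in $\mathbf y$:
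$$\Pi_n(\mathbf y)\sim P_n\ \text{ for strong }\mathbf y,\qquad\Pi_n(\mathbf y)\le C\Lambda^{-\zeta/4}P_n\ \text{ for weak }\mathbf y. \tag{20}$$
By passing to subsequences, we may assume that one of two cases holds.

**Case I: $\Lambda\ge n^{\gamma_0}$ for some $\gamma_0>0$.** For every fixed $a\in(0,1)$, the cutoff $b=u\Lambda^a$ is then allowed in Proposition 7.

Let $\mathbf y$ be strong, and take $b=u\Lambda^{1/20}$. By (17), $\mathbb P(M>b)=o(P_n)$. Since $u\ge\sqrt n$,
$$b^{4/5}\le un^{-1/20},\qquad b^2/n=u\Lambda^{-9/10},\qquad nd(\mathbf y)\le u\Lambda^{-\zeta}.$$
So the error in Proposition 7(ii) is $O(un^{-\delta})$ for some $\delta>0$. Lemma 8(ii) gives $\Pi_n(\mathbf y)\sim P_n$.

Let $\mathbf y$ be weak, and take $b=u\Lambda^{\zeta/2}$. By Proposition 7(i) and (19), w.o.p.,
$$L\le n\rho_h-u\Lambda^\zeta+O^*(u\Lambda^{\zeta/2})<m_n .$$
Hence $\Pi_n(\mathbf y)\le n\bar F(u\Lambda^{\zeta/2})+O(n^{-B})$. Now apply (17) and (18).

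**Case II: $\Lambda=n^{o(1)}$.** Here $u=|x_n|$ for large $n$, and $O^*(b_0)=o(u)$. Let $n\mathbf y'$ list those of the $N$ iid weights that exceed $b_0$, and let $Y=\sum_i y_i'$. We keep $M$ for the largest of all $N$ iid weights. Except with probability $O(n^{-B})$, the vector $\mathbf y'$ has at most $J$ entries and
$$L=n\rho(\mathbf y,\mathbf y')+o(u).$$

If $\mathbf y$ is weak and $M\le u\Lambda^{\zeta/2}$, then Lemma 6(1) and (19) give
$$L\le n\rho_h-u\Lambda^\zeta+O(u\Lambda^{\zeta/2})<m_n.$$
The bound for weak vectors follows as in Case I.

If $\mathbf y$ is strong, then Lemma 6(2) and (19) give
$$L=n\rho_h+c_hnY+O(nY^2)+o(u).$$
Suppose first that $x_n=-u$. Since $\mathbb P(Y=0)\to1$, we have $\Pi_n(\mathbf y)\to1$. Also $P_n\to1$ by Lemma 8(i).

Suppose instead that $x_n=u$, and fix $\delta>0$. By (17), the event $\{M>u\Lambda^{1/4}\}$ has probability $o(P_n)$. By Lemma 8(i), so does the event that two iid weights exceed $\delta u$. Outside these events, $nY^2=o(u)$ and
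$$L-n\rho_h=c_hM+O(J\delta u)+o(u).$$
Letting $\delta\downarrow0$ gives $\Pi_n(\mathbf y)\sim n\bar F(u/c_h)\sim P_n$. This completes the proof of (20).

**Conclusion.** For $h=0$, (20) is the assertion of the theorem. Let $h\ge1$.

For the lower bound, require $h$ weights to exceed $(1+\epsilon)ny_n$ and all others to be at most $\eta n$. These events are disjoint for different choices of the $h$ vertices. So
$$\mathbb P(L_n>m_n)\ge\binom nh\bar F\big((1+\epsilon)ny_n\big)^h\big((1+o(1))P_n-n\bar F(\eta n)\big).$$
The last bracket is $(1+o(1))P_n$ by (18).

For the upper bound, all edge probabilities are at most $q$. Hence $\Pi_n(\mathbf y)\le\Pi_n(\infty^{[h]})\sim P_n$ for every $\mathbf y$. Separating the weak vectors from the others and using (16), (18) and (20), we get
$$\mathbb P(L_n>m_n)\le(1+o(1))\binom nh\bar F\big((1-\epsilon)ny_n\big)^hP_n+C(n\bar F(n))^h\Lambda^{-\zeta/4}P_n .$$
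By Potter's bounds, $\bar F(n)/\bar F(ny_n)\le C(\log\Lambda)^C$. So the second term is negligible compared with the first. Finally, $\bar F((1\pm\epsilon)ny_n)\sim(1\pm\epsilon)^{-\alpha}\bar F(ny_n)$, and we let $\epsilon\downarrow0$. ∎

**Proof of Corollary 2.** For $x_n=ta_n$ we have $\log(n/u_n)\sim(1-\nu)\log n$, so $y_n\sim y_n^*$. Also $\mathbb P(S_n>x_n)\to\mathbb P(Z>t)>0$. For (2), $\mathbb P(Z>0)=1/2$ in the Gaussian case. For a centred spectrally positive $\alpha$-stable law with $1<\alpha<2$, Zolotarev's formula [18] gives $\mathbb P(Z>0)=1-1/\alpha$. ∎

## 6. Proof of Theorem 3

Put $e_n=n-m_n\ge1$ and $h_n=\log(n/e_n)/|\log(1-q)|$. Then $h_n\to\infty$ and $h_n=O(\log n)$. Fix $\epsilon\in(0,1-1/\alpha)$, and let $\ell=\lceil\log^3n\rceil$ as before.

**Lower bound.** Let $h=\lceil\log(2n/e_n)/|\log(1-q)|\rceil\sim h_n$. The probability that exactly $h$ weights exceed $n^{1+\epsilon}$ is
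$$\exp\big(-(\alpha(1+\epsilon)-1+o(1))h_n\log n\big).$$
Condition on this event. Each of these hubs joins each vertex of weight at most $\ell$ with probability $q$. The expected number of such vertices with no hub neighbour is at most $n(1-q)^h\le e_n/2$. So with probability at least $1/2$ there are fewer than $e_n$ of them.

With probability $1-o(1)$, the first hub has $cn$ neighbours of weight at most $2w_0$. By (3), every other vertex of weight above $\ell$ is then adjacent to one of these neighbours, except with probability at most $ne^{-c\ell}$. Thus $L_n>m_n$ with conditional probability at least $1/2-o(1)$.

**Upper bound.** Let $b=n^{1-\epsilon}$ and $j=\lfloor(1-\epsilon)h_n\rfloor$. More than $j$ weights exceed $b$ with probability at most $(n\bar F(b))^j$. By Chernoff's bound, except with probability $O(e^{-cn^\epsilon})$, the weights not exceeding $b$ sum to at most $Cn$, and at least $cn$ weights lie in $[w_0,2w_0]$.

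Condition on weights outside these exceptional events, and use the construction of Step 1. We have $\beta\le|\log(1-q)|$ always, and $\beta(x,w)\le Cx/n$ for $w\le2w_0$. Therefore
$$\phi_{[n]}(w)\le j|\log(1-q)|+C\qquad(w\le2w_0).$$

A vertex $v$ with $Q_v>\phi_{[n]}(W_v)$ does not belong to $\mathrm{cl}(\{v'\})$ for any $v'\ne v$. The number of such vertices dominates a binomial variable with mean at least
$$cn(1-q)^j\ge cn^\epsilon e_n^{1-\epsilon}.$$
This mean is at least $cn^\epsilon$, and its ratio to $e_n$ tends to infinity. Hence the component of any given vertex has more than $m_n$ vertices with probability at most $e^{-cn^\epsilon}$. A union bound gives
$$\mathbb P(L_n>m_n)\le(n\bar F(b))^j+O(ne^{-cn^\epsilon})=\exp\big(-(1-\epsilon)(\alpha(1-\epsilon)-1+o(1))h_n\log n\big).$$
Letting $\epsilon\downarrow0$ in both bounds proves the theorem. ∎
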